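\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{construction}[prop]{Construction}

\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{The Ginzburg--Landau functional with a periodic and diluted pinning term: a short proof of the quantization and location of vortices}
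\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dos Santos on a Ginzburg--Landau energy with small, periodically placed impurities and Dirichlet data of degree $d>0$. Minimizers have exactly $d$ zeros, each of degree one and trapped by an impurity. In the limit, their positions minimize the Bethuel--Brezis--H\'elein energy at the scale of the domain, and a second renormalized energy at the scale of an impurity. The proof compares a minimizer with maps obtained by moving pieces of it, and turns these comparisons into two differential inequalities. It needs a weaker assumption on the size of the impurities than the original one.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^2\simeq\C$ be a smooth, bounded, simply connected domain and let $g\in C^\infty(\p\Om,\Sp^1)$ have degree $d>0$. This article concerns the minimizers of
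\[
E_\ve(u)=\frac12\int_\Om\Big\{|\n u|^2+\frac1{2\ve^2}(a_\ve^2-|u|^2)^2\Big\}
\]
in $H^1_g=\{u\in H^1(\Om,\C):u=g\text{ on }\p\Om\}$, as $\ve\to0$. The pinning term $a_\ve$ equals a fixed $b\in(0,1)$ on the impurities of a superconductor and $1$ elsewhere. The question is how many zeros (vortices) a minimizer has, and where they are.

For $a_\ve\equiv1$ the answer is due to Bethuel, Brezis and H\'elein \cite{BBH}. Lassoued and Mironescu \cite{LM} treated one fixed impurity, and Aftalion, Sandier and Serfaty \cite{ASS} a smooth oscillating pinning term in a magnetic field. Dos Santos and Misiats \cite{DM} considered finitely many shrinking impurities and found a renormalized energy that locates the vortices inside them.

In \cite{DS}, Dos Santos solved the problem for an unbounded number of periodic impurities. His proof reduces it to weighted Dirichlet problems for $\Sp^1$-valued maps, analyses these through a multi-step separation process, counts the zeros by blow-up, and takes the microscopic location from \cite{DM}. The magnetic version \cite{DS3} assumes a much stronger dilution. Our purpose is to prove the main theorem of \cite{DS} directly.

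\begin{construction}[The pinning term]
Let $Y=(-1/2,1/2)^2$ and let $\om$ be a smooth simply connected open set with $0\in\om$ and $\overline\om\subset Y$. Given $\delta=\delta(\ve)$ and $\lambda=\lambda(\ve)$ in $(0,1)$, put
\[
\ell=\lambda\delta,\qquad \om_\ve=\bigcup\{z+\ell\om:\ z\in\delta\Z^2,\ z+\delta Y\subset\Om\}.
\]
Then $a_\ve=b$ in $\om_\ve$ and $a_\ve=1$ elsewhere. The sets $z+\ell\om$ are called inclusions.
\end{construction}

We assume that, as $\ve\to0$,
\begin{equation}\label{H}
\delta\to0,\qquad\lambda\to0,\qquad\frac{|\ln\ell|}{|\ln\ve|}\to0 .
\end{equation}

Let $U_\ve$ be the minimizer of $E_\ve$ with boundary value $1$. By \cite{LM} it is unique, $b\le U_\ve\le1$, and $E_\ve(U_\ve w)=E_\ve(U_\ve)+F_\ve(w)$ for $w\in H^1_g$, where
\[
F_\ve(w)=\int_\Om e_\ve(w),\qquad e_\ve(w)=\frac{U_\ve^2}2|\n w|^2+\frac{U_\ve^4}{4\ve^2}(1-|w|^2)^2 .
\]
So the minimizers of $E_\ve$ are the maps $u_\ve=U_\ve v_\ve$, where $v_\ve$ minimizes $F_\ve$ in $H^1_g$.

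Two renormalized energies enter the statement. The first is the function $W_g$ of \cite[Chapter~I]{BBH}. For distinct $p_1,\dots,p_d\in\Om$ and $t\to0$,
\begin{equation}\label{Wg}
\min_w\ \frac12\int_{\Om\setminus\bigcup B(p_i,t)}|\n w|^2=\pi d|\ln t|+W_g(p_1,\dots,p_d)+O(t).
\end{equation}
Here $w$ is $\Sp^1$-valued, equals $g$ on $\p\Om$, and has degree one on each $\p B(p_i,t)$. The same expansion holds if $w$ is required to be a constant multiple of $x-p_i$ on each $\p B(p_i,t)$. The function $W_g$ is continuous and attains its minimum.

For the second, let $a_0=b$ in $\om$ and $a_0=1$ outside. For $y\in\om$ let $\theta_y$ be the polar angle around $y$, and set
\begin{align}
I_{\rho,R}(y,\phi)&=\frac12\int_{B(y,R)\setminus B(y,\rho)}a_0^2\,|\n\theta_y+\n\phi|^2-\pi\ln R-\pi b^2|\ln\rho|,\nonumber\\
\tW(y)&=\lim_{\rho\to0,\ R\to\infty}\ \min_{\phi\in H^1}I_{\rho,R}(y,\phi).\label{Wmicro}
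\end{align}
The limit exists (Lemma~\ref{LW}) and depends only on $y$, $\om$ and $b$. Up to an additive constant, $\tW$ is the microscopic energy of \cite{DM}, denoted $\tW_1$ in \cite{DS}, in the form given in \cite[Theorem~1]{DS2}. (There the outer disc is $B(0,R)$. This gives the same limit, since $B(y,R-1)\subset B(0,R)\subset B(y,R+1)$.)

\begin{thm}\label{main}
Assume \eqref{H} and let $v_\ve$ minimize $F_\ve$ in $H^1_g$.

\smallskip\noindent{\rm Quantization.} There are $\ve_0,c,C,\gamma,\eta_0>0$ such that, for $\ve<\ve_0$:
\begin{enumerate}
\item $v_\ve$ has exactly $d$ zeros $x_1^\ve,\dots,x_d^\ve$;
\item $B(x_i^\ve,c\lambda\delta)\subset\om_\ve$;
\item $|v_\ve|\ge1-\ve^\gamma$ outside $\bigcup B(x_i^\ve,\ve^\gamma)$, and for every $\rho\in(0,1/2]$,
\[
|v_\ve|\ge1-C\sqrt{\frac{|\ln\rho|}{|\ln\ve|}}\quad\text{in }\Om\setminus\bigcup B(x_i^\ve,\rho);
\]
\item $|x_i^\ve-x_j^\ve|\ge\eta_0$ for $i\ne j$, $\dist(x_i^\ve,\p\Om)\ge\eta_0$, and $\deg_{\p B(x_i^\ve,\delta)}(v_\ve)=1$.
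\end{enumerate}
{\rm Location.}
\begin{itemize}
\item $W_g(x_1^\ve,\dots,x_d^\ve)\to\min W_g$ as $\ve\to0$.
\item Write $x_i^\ve=z_i^\ve+\lambda\delta y_i^\ve$ with $z_i^\ve\in\delta\Z^2$ and $y_i^\ve\in\om$. Every limit point of $y_i^\ve$ belongs to $\om$ and minimizes $\tW$.
\end{itemize}
\end{thm}

\begin{remark}
This contains Theorem~1 of \cite{DS}, which assumes $|\ln\ell|^3/|\ln\ve|\to0$ and has only the second estimate of Assertion~3. The further theorems of \cite{DS} (the case $\lambda\equiv1$, inclusions of several sizes, the limiting map, the energy expansion) are not discussed here. No result of \cite{DS}, \cite{DM} or \cite{DS2} is used in the proof.
\end{remark}

\section{Main results}

We write $U,u,v$ for $U_\ve,u_\ve,v_\ve$, and $F(w,D)=\int_{D\cap\Om}e_\ve(w)$. The letters $c,C$ denote positive constants depending only on $\Om,g,\om,b$, and $\ve$ is always small. We use freely that, by \eqref{H}, any fixed positive power of $\ve$ is eventually smaller than $\ell^2$, and so than $\lambda$ and $\delta$. We extend $U$ by $1$ outside $\Om$, and $v$ by a fixed smooth $\Sp^1$-valued extension of $g$ near $\p\Om$. We write $z\times z'=\mathrm{Im}(\bar zz')$, and $\p_\tau$ for tangential derivatives.

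\subsection{Four propositions}

Theorem~\ref{main} is the combination of the following statements.

\begin{prop}[Bad discs]\label{Pbad}
There are constants $\alpha\in(0,1/4)$ and $\beta\in(0,1)$, a radius $r\in[\ve^\alpha,C\ve^\alpha]$, and points $x_1,\dots,x_d\in\Om$, repetitions allowed, such that:
\begin{enumerate}
\item $|v|\ge1-\ve^\beta$ outside $\bigcup B(x_i,r/2)$;
\item distinct points are at least $4r$ apart, and $\deg_{\p B(x_i,r)}(v)$ is the number of times $x_i$ occurs in the list;
\item $F(v,\bigcup B(x_i,r))\ge\pi db^2\ln(r/\ve)-C$.
\end{enumerate}
\end{prop}

Given these points, put
\[
\B_t=\bigcup_iB(x_i,t),\qquad\sigma=\min\Big\{\min_{i\ne j}|x_i-x_j|,\ \min_i\dist(x_i,\p\Om)\Big\}.
\]

\begin{prop}[Macroscopic location]\label{Pmacro}
We have $\sigma\ge c$ and $W_g(x_1,\dots,x_d)\to\min W_g$.
\end{prop}

\begin{prop}[Microscopic location]\label{Pmicro}
We have $B(x_i,c\ell)\subset\om_\ve$. If $z_i\in\delta\Z^2$ is the centre of the inclusion containing $x_i$, every limit point of $(x_i-z_i)/\ell$ minimizes $\tW$.
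\end{prop}

\begin{prop}[Number of zeros]\label{Pzero}
The map $v$ vanishes exactly once in each $B(x_i,r)$.
\end{prop}

The main obstacle is the following. Between the scales $\delta$ and $1$, elementary bounds give the energy of a vortex only up to $O(\lambda|\ln\delta|)$, which may be unbounded, whereas both locations are decided by terms of order one. We never estimate this part of the energy. Instead we cut $v$ along circles of radius $t$, move the pieces, and glue them back. The cost of gluing is \emph{linear} in the excess energy on the circles, which is a derivative in $t$. This gives differential inequalities, in which the error $O(\lambda)$ is no longer multiplied by a logarithm. A single lower bound, on the curves $\p\B_t$, excludes multiple vortices, collisions and approach to $\p\Om$.

Several ingredients come from earlier work. Detecting bad discs by $\eta$-ellipticity and a vortex ball estimate follows \cite{DM,DS}; see also \cite{GMS} for $\eta$-ellipticity. Lattice translations, the remark that large circles barely meet the inclusions, and the harmonic mean bound on circles are used in \cite{DS} for $\Sp^1$-valued maps. Bounding energy from below through the length of enclosing curves is in the spirit of Sandier \cite{S}. The differential inequalities are of the hole-filling type, as in \cite{Wi}. The zeros are counted with the nodal set argument of Bauman, Carlson and Phillips \cite{BCP}.

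\subsection{Classical facts}

Besides the decoupling, \eqref{Wg} and standard elliptic regularity, we quote two facts. First, $|v|\le1$ by truncation, and both $u$ and $U$ solve $-\Delta w=\ve^{-2}w(a_\ve^2-|w|^2)$. The inequality $\|\n w\|_\infty^2\le C\|w\|_\infty\|\Delta w\|_\infty$, for $w$ vanishing on $\p\Om$ \cite[Lemma~A.2]{BBH1}, then gives
\begin{equation}\label{Lip}
|\n U|+|\n v|\le C/\ve .
\end{equation}
The second fact concerns the homogeneous energy
\[
H_\ve(w,D)=\frac12\int_D\Big\{|\n w|^2+\frac1{2\ve^2}(1-|w|^2)^2\Big\},
\]
for which $b^2H_{\ve/b}(w,D)\le F(w,D)\le(\sup_DU)^2H_\ve(w,D)$ when $D\subset\Om$. It is the lower bound of Jerrard \cite{J} and Sandier \cite{S}; see \cite[Theorem~4.1]{SS}. If $|w|\ge1/2$ in $B(x,r)\setminus B(x,r/2)$, if $H_\ve(w,B(x,r))\le M\ln(r/\ve)$, and if $\ve/r$ is small in terms of $M$, then
\begin{equation}\label{JS}
H_\ve(w,B(x,r))\ge\pi|\deg_{\p B(x,r)}(w)|\ln(r/\ve)-C(M).
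\end{equation}

Section~\ref{S3} proves Proposition~\ref{Pbad} and the estimates on curves. Section~\ref{S4} proves the other three propositions and the theorem. Four independent lemmas are proved in the appendices.

\section{Bad discs and estimates on curves}\label{S3}

\subsection{The special solution and an upper bound}

\begin{lem}\label{LU}
\begin{enumerate}
\item $|U(x)-a_\ve(x)|\le\ve$ if $\dist(x,\p\om_\ve)\ge\sqrt\ve$.
\item $|U(x)-U(x')|\le\ve$ if $x-x'\in\delta\Z^2$ and $x,x'\in\Om$ are at distance at least $3\delta$ from $\p\Om$.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{AU}. In particular $U\ge1-\ve$ outside the discs $B(z,\ell)$, $z\in\delta\Z^2$. A circle of radius $t$ meets at most $C(1+t/\delta)$ of these discs, each along a length at most $2\pi\ell$. Hence
\begin{equation}\label{dilute}
\int_{\p B(x,t)}(1-U)\le C(\ell+\lambda t)\qquad\text{for all }x\text{ and }t.
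\end{equation}

The reference energy of a pinned vortex in a disc of radius $t$ is
\[
\Lambda(t)=\pi b^2\ln\frac t\ve\quad(t\le\ell),\qquad
\Lambda(t)=\pi b^2\ln\frac\ell\ve+\pi\ln\frac t\ell\quad(t\ge\ell).
\]
Take $z_1,\dots,z_d\in\delta\Z^2$ within $\delta$ of $d$ fixed distinct points of $\Om$. Test $F_\ve$ with $\e^{\imath\chi}\prod_i(x-z_i)/\max(|x-z_i|,\ve)$, where $\chi$ is bounded in $C^1$ and adjusts the boundary value. Since $U\le b+\ve$ in $B(z_i,c\ell)$ and $U\le1$ everywhere,
\begin{equation}\label{upper}
F_\ve(v)\le d\Lambda(1)+C=(\pi db^2+o(1))|\ln\ve| .
\end{equation}

\subsection{$\eta$-ellipticity and proof of Proposition~\ref{Pbad}}

\begin{lem}\label{Leta}
There are $\eta,\beta\in(0,1)$ such that $F(v,B(x,\sqrt\ve))\ge\eta|\ln\ve|$ whenever $x\in\Om$ and $|v(x)|<1-\ve^\beta$.
\end{lem}

The proof is in Appendix~\ref{Aeta}.

\begin{proof}[Proof of Proposition~\ref{Pbad}]
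Fix $0<\alpha<\min\{1/4,\,1/(d+1),\,\eta/(\pi d)\}$ and let $S=\{|v|<1-\ve^\beta\}$. By Lemma~\ref{Leta} and \eqref{upper}, a maximal $2\sqrt\ve$-separated subset $\{q_j\}$ of $S$ has at most $C$ points. With $r=2\ve^\alpha$, the discs $B(q_j,r/2)$ cover $S$. As long as two centres are closer than $4r$, discard one of them and multiply $r$ by $9$. This preserves the covering and stops with $r\le C\ve^\alpha$.

The degrees $d_j=\deg_{\p B(q_j,r)}(v)$ add up to $d$. The extension of $v$ has energy $O(r^2)$ in $B(q_j,r)\setminus\Om$, so \eqref{JS} with parameter $\ve/b$ gives
\begin{equation}\label{core}
F(v,B(q_j,r))\ge\pi b^2|d_j|\ln(r/\ve)-C .
\end{equation}
For the discs with $d_j=0$ we use Lemma~\ref{Leta} instead. Comparing with \eqref{upper},
\[
\pi b^2(1-\alpha)\sum|d_j|+\eta\,\#\{j:d_j=0\}\le\pi b^2d+o(1).
\]
Since $\sum|d_j|\ge d$, the choice of $\alpha$ forces $\sum|d_j|=d$ and $d_j\ne0$ for all $j$. So every $d_j$ is positive. List each $q_j$ exactly $d_j$ times. Assertion~3 is the sum of \eqref{core}.
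\end{proof}

\subsection{Lower bounds on the curves $\p\B_t$}

From now on $t_0\in(0,1)$ is a sufficiently small constant depending only on $\Om$ and $g$.

\begin{lem}\label{Lgrowth}
We have
\begin{align}
F(v,\B_t)&\ge d\Lambda(t)-C&&\text{for }r\le t\le10\delta,\label{in}\\
F(v,\Om\setminus\B_t)&\ge\pi(d+\tfrac14)|\ln t|-C&&\text{for }\max(4\sigma,\delta)\le t\le t_0.\label{out}
\end{align}
\end{lem}

\begin{proof}
Let $w=v/|v|$ and $\Gamma_t=\Om\cap\p\B_t$. For a.e.\ $t\in(r,t_0)$, Stokes' formula gives $\int_{\p\B_t}w\times\p_\tau w=2\pi d$. The part of $\p\B_t$ outside $\Om$ contributes $O(t)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
(2\pi d-Ct)^2\le\int_{\Gamma_t}U^{-2}\int_{\Gamma_t}U^2|\n w|^2 .
\end{equation}
Moreover $|\n v|\ge(1-\ve^\beta)|\n w|$ on $\Gamma_t$. Thus, for $m\ge1/2$,
\begin{equation}\label{level}
\int_{\Gamma_t}U^{-2}\le2\pi tm\quad\Longrightarrow\quad\int_{\Gamma_t}e_\ve(v)\ge\frac{\pi d^2}{mt}-C\Big(1+\frac{\ve^\beta}t\Big).
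\end{equation}
The last term has a bounded integral over $(r,t_0)$. The curves $\p\B_t$ are the level sets of the distance to $\{x_1,\dots,x_d\}$, so the coarea formula reduces the lemma to choosing $m$.

For $t\le\ell$ take $m=d/b^2$. For $\ell\le t\le10\delta$, \eqref{dilute} allows $m=d+C\ell/t$, and then $\pi d^2/(mt)\ge\pi d/t-C\ell/t^2$. Together with Assertion~3 of Proposition~\ref{Pbad}, this gives \eqref{in}.

Let now $\max(4\sigma,\delta)\le t\le t_0$. Then either two of the $d$ circles $\p B(x_i,t)$ coincide, or a third of one of them lies inside another disc or outside $\Om$. So $\Gamma_t$ has length at most $2\pi t(d-\frac13)$. By \eqref{dilute}, $\int_{\Gamma_t}U^{-2}$ exceeds this length by at most $C\lambda t$, and we may take $m=d-\frac14$. As $d^2/(d-\frac14)\ge d+\frac14$, integration from $t$ to $t_0$ gives \eqref{out}.
\end{proof}

\subsection{Cutting and gluing along a circle}

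Suppose $\sigma>2r$. In the ring $r\le|x-x_i|\le\sigma/2$ the degree of $v$ is one. So $v=|v|\e^{\imath(\theta+\psi)}$ there, with $\theta$ the polar angle around $x_i$ and $\psi$ single-valued. For $r\le t\le\sigma/2$ define
\[
\Theta_i(t)=t\int_{\p B(x_i,t)}e_\ve(v),\qquad
Q_i(t)=t\int_{\p B(x_i,t)}\Big\{|\n\psi|^2+|\n|v||^2+\frac{(1-|v|)^2}{\ve^2}\Big\}.
\]
The next lemma says that $Q_i$ is controlled by the excess energy on the circle, and that it controls the cost of gluing.

\begin{lem}\label{Lcircle}
For $r\le t\le\sigma/2$,
\begin{align}
\Theta_i(t)&\ge\pi b^2+cQ_i(t)-C\ve^\beta,\label{Tb}\\
\Theta_i(t)&\ge\pi+cQ_i(t)-C(\ell/t+\lambda).\label{T1}
\end{align}
Let $t'\in\{t/2,2t\}$ and $|x'-x_i|\le t/10$, and let $D$ be the region between $\p B(x_i,t)$ and $\p B(x',t')$. There is a map $w$ on $D$, equal to $v$ on the first circle and to a unimodular constant times $(x-x')/t'$ on the second, such that
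\begin{equation}\label{glue}
H_\ve(w,D)\le\pi\ln2+C\Big(Q_i(t)+\frac{|x'-x_i|}t\Big).
\end{equation}
\end{lem}

\begin{proof}
Put $A=U^2|v|^2\in[b^2/4,1]$. The phase contributes $\frac12A|\n\theta+\n\psi|^2$ to $e_\ve(v)$, and the other terms of $e_\ve(v)$ control the last two terms of $Q_i$. The product $\n\theta\cdot\n\psi$ has mean zero on circles centred at $x_i$. So \eqref{Tb} follows from $A\ge b^2(1-\ve^\beta)^2$. Estimate \eqref{T1} follows from \eqref{dilute} and Young's inequality in the form
\[
A|\n\theta+\n\psi|^2\ge t^{-2}+2\n\theta\cdot\n\psi+\tfrac12A|\n\psi|^2-C(1-A)t^{-2}.
\]

For \eqref{glue}, suppose first that $x'=x_i$. Let $\zeta$ be the affine function of $|x-x_i|$ equal to $1$ at $t$ and to $0$ at $t'$. Let $\mu(\theta)$ and $\psi_0(\theta)$ be the values of $1-|v|$ and $\psi$ on $\p B(x_i,t)$, and let $\bar\psi_0$ be the mean of $\psi_0$. Set
\[
w=(1-\zeta\mu)\exp\big(\imath[\theta+\bar\psi_0+\zeta(\psi_0-\bar\psi_0)]\big).
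\]
The cross term with $\n\theta$ again integrates to zero. Wirtinger's inequality and $t\ge\ve$ give $H_\ve(w,D)\le\pi\ln2+CQ_i(t)$.

In general, transport this map by $x\mapsto x+(1-\zeta)(x'-x_i)$. The differential of this change of variables is within $2|x'-x_i|/t\le1/5$ of the identity, so the energy is multiplied by at most $1+C|x'-x_i|/t$.
\end{proof}

\section{Location and number of the zeros}\label{S4}

\subsection{Proof of Proposition~\ref{Pmacro}}

Let
\[
X(t)=F(v,\Om\setminus\B_t)-\pi d|\ln t|-\min W_g .
\]
By \eqref{upper} and \eqref{in}, $X(10\delta)\le C$, whatever the value of $\sigma$.

\medskip\noindent{\bf Step 1.} We move the discs $B(x_i,t)$.

Fix a minimizer $(p_1,\dots,p_d)$ of $W_g$ and choose $k_i\in\delta\Z^2$ with $|x_i+k_i-p_i|\le\delta$. Suppose that $10\delta\le t\le\min(\sigma/4,t_0)$. We build a competitor from three kinds of pieces.
\begin{itemize}
\item In $B(x_i+k_i,t)$ take $v(\cdot-k_i)$. By Assertion~2 of Lemma~\ref{LU}, its energy is at most $(1+C\ve)F(v,B(x_i,t))$.
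\item In $B(p_i,2t)\setminus B(x_i+k_i,t)$ take the translate by $k_i$ of the map in \eqref{glue}, with $x'=p_i-k_i$ and $t'=2t$.
\item Outside $\bigcup B(p_i,2t)$ take a minimizer for \eqref{Wg} that is a multiple of $x-p_i$ on each $\p B(p_i,2t)$.
\end{itemize}
The pieces match after multiplying the map in each $B(p_i,2t)$ by a unimodular constant. Since $U\le1$ and $\ve|\ln\ve|\le\lambda$, the minimality of $v$ gives
\[
X(t)\le C\sum_iQ_i(t)+C(\delta/t+t+\lambda).
\]
By \eqref{T1}, $-tX'(t)=\sum_i(\Theta_i(t)-\pi)\ge c\sum_iQ_i(t)-C\lambda$. So for some constant $K\ge2$,
\[
X(t)+KtX'(t)\le C(\delta/t+t+\lambda).
\]
Multiply by $t^{1/K-1}$ and integrate from $10\delta$. We obtain
\begin{equation}\label{X}
X(t)\le C\big((\delta/t)^{1/K}+t+\lambda\big)\qquad\text{for }10\delta\le t\le\min(\sigma/4,t_0).
\end{equation}

\medskip\noindent{\bf Step 2.} We prove $\sigma\ge c$.

Let $t_*=\max(10\delta,\sigma/4)$ and suppose $16t_*\le t_0$. Then $X(t_*)\le C$, either by the bound on $X(10\delta)$ or by \eqref{X}. Applying \eqref{out} at $16t_*$,
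\[
\pi(d+\tfrac14)|\ln t_*|-C\le F(v,\Om\setminus\B_{t_*})\le\pi d|\ln t_*|+C .
\]
So $t_*\ge c$ in all cases. As $\delta\to0$, this means $\sigma\ge c$.

\medskip\noindent{\bf Step 3.} We pass to the limit.

Along a subsequence $x_i\to a_i$, with $a_1,\dots,a_d$ distinct points of $\Om$. Fix a small $t$ and let $D=\Om\setminus\bigcup\overline{B(a_i,t)}$. Estimate \eqref{X} at the radius $t-\max_i|x_i-a_i|$ gives
\[
\limsup F(v,D)\le\pi d|\ln t|+\min W_g+Ct .
\]
Along a further subsequence, $v$ converges weakly in $H^1(D)$ to an $\Sp^1$-valued map $v_*$ equal to $g$ on $\p\Om$. In a fixed ring around $a_i$ the phases $\psi$ are bounded in $H^1$ modulo constants, so $v_*$ has degree one around $a_i$. Since $U\to1$ in measure, $U\n v\rightharpoonup\n v_*$ in $L^2(D)$. Lower semicontinuity and \eqref{Wg} give $W_g(a_1,\dots,a_d)\le\min W_g+O(t)$. Let $t\to0$ and use the continuity of $W_g$. \qed

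\subsection{Proof of Proposition~\ref{Pmicro}}

We use the following description of $\tW$, proved in Appendix~\ref{AW}.

\begin{lem}\label{LW}
The limit \eqref{Wmicro} exists. For $\phi\in C_c^\infty(\R^2\setminus\{y\})$, the number $I_{\rho,R}(y,\phi)$ takes a constant value $I(y,\phi)$ when $\rho$ is small and $R$ is large, and $\tW(y)$ is the infimum of $I(y,\phi)$ over such $\phi$.
\end{lem}

\noindent{\bf Step 1.} We choose an inner radius.

By \eqref{Tb}, \eqref{upper} and \eqref{in} at $t=r$, we have $\sum_i\int_r^\ell Q_i(t)\,dt/t\le C|\ln\ell|$. By \eqref{H}, this is $o(\ln(\ell^2/r))$. Averaging with respect to $dt/t$, we find $r_1\in[2r,\ell^2]$ such that
\begin{equation}\label{good}
\sum_i\Big(Q_i(r_1)+\int_{r_1/2}^{2r_1}Q_i(t)\frac{dt}t\Big)\to0 .
\end{equation}
Fix a constant $t_1>0$ with $t_1\le\sigma/4$, and set, for $\ell\le s\le t_1$,
\[
Z_i(s)=F\big(v,B(x_i,s)\setminus B(x_i,r_1)\big)-\pi\ln\frac s\ell-\pi b^2\ln\frac\ell{r_1},\qquad Z=\sum_iZ_i .
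\]
By \eqref{upper} and \eqref{in}, $Z(t_1)\le C$.

\medskip\noindent{\bf Step 2.} We move the discs $B(x_i,r_1)$.

Fix $y\in\om$ and $\phi\in C_c^\infty(\R^2\setminus\{y\})$. Choose $z_i\in\delta\Z^2$ with $|z_i-x_i|\le\delta$ and put $x_i'=z_i+\ell y$. By Lemma~\ref{LU}, $U(z_i+\ell\,\cdot)\to a_0$ a.e., and $U\le b+\ve$ in $B(x'_i,\rho\ell)$ for small fixed $\rho$.

For $20\delta\le s\le t_1$ we replace $v$ in $B(x_i,s)$ by the following pieces. The last three are multiplied by unimodular constants so that the traces match.
\begin{itemize}
\item In $B(x_i,s)\setminus B(x_i',s/2)$ take the map in \eqref{glue}. Its energy is at most $\pi\ln2+C(Q_i(s)+\delta/s)$.
\item In $B(x_i',s/2)\setminus B(x_i',2r_1)$ take $\e^{\imath(\theta_y+\phi)}$, evaluated at $(x-z_i)/\ell$. Use $U\le1$ outside $B(x_i',R\ell)$, $U\le b+\ve$ in $B(x_i',\rho\ell)$, and dominated convergence in between. The energy is at most
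\[
\pi\ln\frac s{2\ell}+\pi b^2\ln\frac\ell{2r_1}+I(y,\phi)+o(1).
\]
\item In $B(x_i',2r_1)\setminus B(x_i',r_1)$ take a translate of the map in \eqref{glue}, with $t=r_1$, $t'=2r_1$ and $x'=x_i$. By \eqref{good}, its energy is at most $\pi b^2\ln2+o(1)$.
\item In $B(x_i',r_1)$ take $v(\cdot-x_i'+x_i)$. Since $U\le b+\ve$ here and $U\ge b$ everywhere, its energy is at most $(1+C\ve)F(v,B(x_i,r_1))$.
\end{itemize}
Let $\bar Z=Z-dI(y,\phi)$. Minimality gives $\bar Z(s)\le C\sum_iQ_i(s)+C\delta/s+o(1)$, uniformly in $s$. By \eqref{T1}, $s\bar Z'(s)\ge c\sum_iQ_i(s)-C\lambda$. So for some constant $K>0$,
\[
\bar Z(s)-Ks\bar Z'(s)\le C\delta/s+o(1).
\]
Multiply by $s^{-1/K-1}$ and integrate from $M\delta$ to $t_1$, where $M\ge20$ is fixed:
\[
\bar Z(M\delta)\le(M\delta/t_1)^{1/K}\bar Z(t_1)+C/M+o(1)\le C/M+o(1).
\]
For fixed $R\ge1$, \eqref{T1} also gives
\[
Z(M\delta)-Z(R\ell)\ge-C/R-C\lambda\ln(M/\lambda)=-C/R-o(1).
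\]
Letting $\ve\to0$ and then $M\to\infty$, we arrive at
\begin{equation}\label{Z}
\limsup_{\ve\to0}Z(R\ell)\le dI(y,\phi)+C/R\qquad\text{for every }R\ge1 .
\end{equation}

\medskip\noindent{\bf Step 3.} We prove the pinning.

Let $p$ be a point of $\R^2\setminus\om_\ve$ nearest to $x_i$, and let $\kappa=|x_i-p|$. The set $\om$ is smooth and the inclusions are far apart compared with $\ell$. So there are a constant $c_0\in(0,1)$ and a unit vector $\nu$ such that $B(p+t\nu,t)\cap\om_\ve=\emptyset$ for all $t\le c_0\ell$.

Let $\max(r_1,4\kappa)\le t\le c_0\ell$. The disc $B(x_i+t\nu,t/2)$ is at distance at least $t/4\ge\sqrt\ve$ from $\om_\ve$, and it contains an arc of $\p B(x_i,t)$ of length $t$. On this arc $U\ge1-\ve$. As in \eqref{CS},
\[
\Theta_i(t)\ge(1-\ve^\beta)^2\,2\pi^2t\Big(\int_{\p B(x_i,t)}U^{-2}\Big)^{-1}\ge\pi b^2+c .
\]
On all other circles we use \eqref{Tb}. This gives
\[
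Z(\ell)=\sum_j\int_{r_1}^\ell(\Theta_j(t)-\pi b^2)\frac{dt}t\ge c\ln\frac{c_0\ell}{\max(r_1,4\kappa)}-o(1).
\]
But $Z(\ell)\le C$ by \eqref{Z}, and $r_1\le\ell^2$. Hence $\kappa\ge c\ell$, that is, $B(x_i,c\ell)\subset\om_\ve$.

\medskip\noindent{\bf Step 4.} We pass to the limit.

Let now $z_i$ be the centre of the inclusion containing $x_i$. Take a subsequence along which $(x_i-z_i)/\ell\to y_i$ for every $i$; by Step~3, $y_i\in\om$. Fix $\rho$ small and $R$ large, and denote by a hat the composition with $\xi\mapsto x_i+\ell\xi$. Using \eqref{Tb} for $r_1\le t\le\rho\ell$,
\[
Z_i(R\ell)\ge\frac12\int_{\rho<|\xi|<R}\hat U^2|\hat v|^2|\n\theta+\n\hat\psi|^2-\pi\ln R-\pi b^2|\ln\rho|-o(1).
\]
By \eqref{Z}, $\n\hat\psi$ is bounded in $L^2$ of this ring. Also $\hat U|\hat v|\to a_0(y_i+\cdot)$ a.e. Lower semicontinuity gives $\liminf Z_i(R\ell)\ge\min I_{\rho,R}(y_i,\cdot)$. Insert this in \eqref{Z} and let $\rho\to0$, $R\to\infty$:
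\[
\sum_i\tW(y_i)\le dI(y,\phi).
\]
Since $y$ and $\phi$ are arbitrary, Lemma~\ref{LW} gives $\sum_i\tW(y_i)\le d\inf_\om\tW$. So each $y_i$ minimizes $\tW$. \qed

\subsection{Proof of Proposition~\ref{Pzero}}

The following lemma is in essence due to Bauman, Carlson and Phillips \cite{BCP}. A proof is given in Appendix~\ref{Azero}.

\begin{lem}\label{Lzero}
Let $D$ be a disc with $\overline D\subset\om_\ve$. If $u\times\p_\tau u>0$ on $\p D$ and $\deg_{\p D}(u)=1$, then $u$ has exactly one zero in $D$.
\end{lem}

We apply it to $D=B(x_i,r_1)$. Rescale the ring $r_1/2<|x-x_i|<2r_1$ to $1/2<|\xi|<2$, and put $A=|u|^2/b^2$. The equation of $u$ gives $\Div(u\times\n u)=0$, that is,
\[
\Div(A\n\psi)=\Div\big((1-A)\n\theta\big).
\]
By Proposition~\ref{Pmicro} and Lemma~\ref{LU}, $|U-b|\le\ve$ in the ring, so $|A-1|\le C\ve^\beta$. By \eqref{Lip}, $|\n A|\le C/\ve$. Interpolating, $A\to1$ in $C^{0,\beta/4}$. By \eqref{good}, $\n\psi\to0$ in $L^2$. The interior Schauder estimate \cite[Theorems~8.17 and~8.32]{GT} now shows that $\n\psi\to0$ uniformly on $|\xi|=1$.

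Hence $u\times\p_\theta u=|u|^2(1+\p_\theta\psi)>0$ on $\p D$. By Lemma~\ref{Lzero}, $v$ has exactly one zero in $D$, and this zero lies in $B(x_i,r)$ by Proposition~\ref{Pbad}. \qed

\subsection{Proof of Theorem~\ref{main}}

By Propositions~\ref{Pbad}, \ref{Pmacro} and~\ref{Pzero}, $v$ has exactly $d$ zeros $x_i^\ve$, and $|x_i^\ve-x_i|\le r=o(\ell)$. Assertions~2 and~4 and both location statements therefore follow from Propositions~\ref{Pbad}, \ref{Pmacro} and~\ref{Pmicro}.

The first estimate of Assertion~3 holds with $\gamma=\min(\alpha/2,\beta)$. It implies the second when $\rho\ge\ve^\gamma$, because $\ve^\gamma\le C|\ln\ve|^{-1/2}$. When $\rho<\ve^\gamma$, the second estimate is trivial as soon as $C\ge\gamma^{-1/2}$. \qed

\appendix

\section{Proof of Lemma~\ref{LU}}\label{AU}

We may assume $x\in\Om$. Let $D=B(x,\sqrt\ve)\cap\Om$. Take for $V$ the constant $a_\ve(x)$ in the first case, and $U(\cdot+x'-x)$ in the second. In both cases $V$ has values in $[b,1]$, solves the same equation as $U$ in $D$, and equals $U$ on $\p\Om\cap B(x,\sqrt\ve)$. So $q=V/U-1$ satisfies $|q|\le1/b$ and
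\[
\ve^2\Div(U^2\n q)=U^2V(U+V)\,q,\qquad U^2V(U+V)\ge2b^4 .
\]
Let $h(x+\xi)=\cosh(c\xi_1/\ve)+\cosh(c\xi_2/\ve)$. By \eqref{Lip}, $\ve^2\Div(U^2\n h)\le(c^2+Cc)h\le2b^4h$ if $c$ is small. On $\p B(x,\sqrt\ve)$ we have $h\ge\frac12\e^{c/\sqrt{2\ve}}$. The maximum principle gives $|q|\le C\e^{-c/\sqrt{2\ve}}h$ in $D$. As $h(x)=2$, we get $|q(x)|\le\ve$. \qed

\section{Proof of Lemma~\ref{Leta}}\label{Aeta}

To treat interior and boundary points together, map $\overline\Om$ onto the closed unit square by a bi-Lipschitz homeomorphism. In the new variables $F$ is comparable to $H_\ve$. Hence $H_\ve(v,D)\le CH_\ve(w,D)$ whenever $w=v$ on $\p D$, and \eqref{Lip} still holds.

For $t<1$ let $D_t$ be the intersection of the unit square with $x+(-t,t)^2$. It is a rectangle with sides between $t$ and $2t$. Set $f(t)=H_\ve(v,D_t)+t^2$. On the boundary of the unit square, $|v|=1$ and $|\p_\tau v|\le C$. So for a.e.\ $t$,
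\[
J(t):=t\int_{\p D_t}\Big\{|\p_\tau v|^2+\frac{(1-|v|^2)^2}{\ve^2}\Big\}\le Ctf'(t).
\]

Suppose that $t\ge\ve$ and $tf'(t)\le\eta_1$, where $\eta_1$ is a small constant. On $\p D_t$, the oscillation of $v$ is at most $C\sqrt{\eta_1}$ and the mean of $(1-|v|^2)^2$ is at most $C\eta_1$. Therefore $|v|\ge1/2$ and $v=|v|\e^{\imath\varphi}$ on $\p D_t$, with $\varphi$ single-valued, of mean $\bar\varphi$. Extend $1-|v|$ and $\varphi-\bar\varphi$ to $D_t$ as homogeneous functions of degree one about its centre. By Poincar\'e's inequality on $\p D_t$ and $t\ge\ve$, the resulting map has energy at most $CJ(t)$. Thus $f(t)\le Ktf'(t)$ for a constant $K\ge1$. We have shown that
\[
tf'(t)\ge\min\{\eta_1,\ f(t)/K\}\qquad\text{for a.e. }t\in(\ve,1).
\]

If $f(\ve^{3/4})\le K\eta_1$, then $tf'\ge f/K$ on $(\ve,\ve^{3/4})$, so $f(\ve)\le C\ve^{1/(4K)}$. Let $\mu=1-|v(x)|$. By \eqref{Lip}, $1-|v|\ge\mu/2$ in $D_{c\mu\ve}$, so $f(\ve)\ge c\mu^4$. Hence $\mu\le\ve^\beta$ with $\beta=1/(20K)$.

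Otherwise $tf'\ge\eta_1$ for $t>\ve^{3/4}$, so $f(\ve^{2/3})\ge\frac{\eta_1}{12}|\ln\ve|$. In the original variables $D_{\ve^{2/3}}$ is contained in $B(x,\sqrt\ve)$, and the lemma follows. \qed

\section{Proof of Lemma~\ref{LW}}\label{AW}

Let $\rho_0=\frac12\dist(y,\p\om)$. On the circles centred at $y$ with radius at most $\rho_0$ or at least $2$, the weight $a_0$ is constant and $\n\theta_y\cdot\n\phi$ has mean zero. So for $\rho\le\rho_0$ and $R\ge2$,
\[
I_{\rho,R}(y,\phi)=I_{\rho_0,2}(y,0)+\int_{B(y,2)\setminus B(y,\rho_0)}a_0^2\,\n\theta_y\cdot\n\phi+\frac12\int_{B(y,R)\setminus B(y,\rho)}a_0^2|\n\phi|^2 .
\]
Define $I(y,\phi)$ by the same formula with the last integral taken over $\R^2$. This agrees with the statement for $\phi\in C_c^\infty(\R^2\setminus\{y\})$.

The minimum of $I_{\rho,R}(y,\cdot)$ increases with the ring and is at most $I(y,\phi)$ for every $\phi$. So the limit $\tW(y)$ exists and is at most the infimum in the statement. The minimizers have gradients bounded in $L^2$. A weak limit $\phi_*\in H^1_{\rm loc}(\R^2\setminus\{y\})$ satisfies $\n\phi_*\in L^2(\R^2)$ and $I(y,\phi_*)\le\tW(y)$. Finally, truncation, logarithmic cut-offs at $y$ and at infinity, and mollification give $\phi_n\in C_c^\infty(\R^2\setminus\{y\})$ with $\n\phi_n\to\n\phi_*$ in $L^2$. Then $I(y,\phi_n)\to I(y,\phi_*)$. \qed

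\section{Proof of Lemma~\ref{Lzero}}\label{Azero}

Every minimizer of $E_\ve$ is real-analytic in $\om_\ve$. Fix a unit vector $\nu\in\R^2$ and let $f=\nu\cdot u$.

Each component $N$ of $\{f\ne0\}\cap\overline D$ meets $\p D$. Otherwise, changing the sign of the $\nu$-component of $u$ in $N$ would give a different minimizer equal to $u$ outside $D$, which contradicts analyticity. The hypothesis implies that $\{f>0\}\cap\p D$ and $\{f<0\}\cap\p D$ are arcs. Hence $\{f>0\}$ and $\{f<0\}$ are connected in $\overline D$.

Suppose that $f$ and $\n f$ both vanish at some $p\in D$. Since $-\Delta f=\ve^{-2}(b^2-|u|^2)f$ and $f\not\equiv0$, the first nonzero term of the Taylor series of $f$ at $p$ is a harmonic polynomial of degree at least two. So four short segments issue from $p$ on which $f$ is alternately positive and negative. Joining the two positive ones inside $\{f>0\}$ produces a Jordan curve that separates the two negative ones. This contradicts the connectedness of $\{f<0\}$.

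Thus $\nu\cdot u$ and its gradient never vanish together in $D$, for any $\nu$. Consider the vector field $j=u\times\n u$. Where $u(p)\ne0$, the choice $\nu\perp u(p)$ shows that $j(p)\ne0$. Where $u(p)=0$, the matrix $\n u(p)$ is invertible and
\[
j(p+\xi)=\det\n u(p)\,\xi^\perp+O(|\xi|^2),
\]
so $p$ is an isolated zero of $j$ of index $+1$, whatever the sign of the determinant. Since $j\cdot\tau>0$ on $\p D$, the indices of $j$ in $D$ add up to $1$. Therefore $u$ has exactly one zero in $D$. \qed

\end{document}
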